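\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OOO}{\mathcal O}
\newcommand{\EEE}{\mathcal E}
\newcommand{\GGG}{\mathcal G}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\Large
\begin{center}
\textbf{Weil divisors on singular hypersurfaces in fourfolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

\normalsize
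\hrulefill \vspace{2mm}

{\small \textbf{Abstract.} We show that if a nodal hypersurface
section of degree $d$ of a smooth projective fourfold has
$\delta<d^4/16$ nodes, then its class group is generated, up to
finite index, by Cartier divisors and surfaces of degree less than
$2\delta/\sqrt{d^4-16\delta}$. In particular, on every fourfold,
fewer than $(d-1)^2$ nodes imply factoriality. Both results follow
from a sharp Reider-type theorem for ample divisors with arbitrary
isolated singularities.}
\vspace{2mm}

\hrulefill

\section{Introduction}
\label{section:introduction}

We work over $\mathbb{C}$. Throughout the paper, $W$ is a smooth
projective fourfold and $X\subset W$ is a prime divisor with
isolated singularities whose normal bundle $\OOO_X(X)$ is ample.
By a surface in $X$ we mean a prime Weil divisor.

The threefold $X$ is factorial if $\Cl(X)=\Pic(X)$. The links of
its singular points are simply connected
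(\cite[Theorem~5.2]{Mi68}), so $\Cl(X)/\Pic(X)$ has no torsion. We
say that a set of surfaces \emph{spans} $\Cl(X)$ if, together with
the Cartier divisors, it generates $\Cl(X)\otimes\QQ$. The problem
is to decide from the singularities whether $X$ is factorial and,
if it is not, to find surfaces that span $\Cl(X)$.

For a nodal hypersurface of degree $d$ in $\PP^4$, the rank of
$\Cl(X)/\Pic(X)$ is the number of nodes minus the number of
conditions that they impose on forms of degree $2d-5$ (see
\cite{Cy01}). The standard non-factorial hypersurfaces are the
following.

\begin{example}\label{example:standard}
Let $X\subset\PP^4$ be given by $f_1f_2=g_1g_2$, where $f_1$,
$f_2$, $g_1$, $g_2$ are general forms of degrees $a$, $d-a$, $b$,
$d-b$. Its singular points are the $ab(d-a)(d-b)$ common zeros of
the four forms, and they are nodes. The surface $f_1=g_1=0$ has
degree $ab$ and is not Cartier.
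\end{example}

Cheltsov and Park \cite{CP} proved for $d=5,6,7$ that the case
$a=b=1$ has the least possible number of nodes. Cheltsov later
treated all degrees.

\begin{theorem}\label{theorem:Cheltsov}
A non-factorial nodal hypersurface of degree $d\geq 3$ in $\PP^4$
has at least $(d-1)^2$ nodes. If equality holds, it contains a
plane.
\end{theorem}
\begin{proof} See \cite{Ch10a} and \cite{Ch10b}. \end{proof}

Ciliberto and Di Gennaro \cite{CD04} conjectured that a
non-factorial nodal hypersurface with at most $2(d-1)(d-2)$ nodes
contains a plane or a quadric. Kloosterman \cite{Kl22} proved this
for $d\geq 7$, and Kvitko \cite{Kv25} for $d=6$. These results
concern at most $2d^2$ nodes, whereas the number of nodes can have
order $d^4$.

There are analogues of Theorem~\ref{theorem:Cheltsov} for double
solids \cite{Ch09} and for complete intersections in $\PP^5$
\cite{Ko08}. For an arbitrary fourfold and $X\in|dH|$ with $H$ very
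ample, S.\,G.~Park and Popa \cite[Corollary~12.2]{PP25} extended a
factoriality criterion of \cite{PRS14}. In the nodal case it
requires fewer than $d/2$ nodes, and they ask for sharp bounds.

Our first result holds on every fourfold and reaches a number of
nodes of order $d^4$.

\begin{theorem}\label{theorem:main}
Let $H$ be a very ample divisor on $W$ and let $d$ be a positive
integer such that $X-dH$ is nef. Suppose that $X$ is nodal with
$\delta<d^4/16$ nodes. Then $\Cl(X)$ is spanned by the surfaces $D$
with
\[
H^2\cdot D<\frac{2\delta}{\sqrt{d^4-16\delta}}.
\]
\end{theorem}

The bound does not depend on $W$. It answers the question of Park
and Popa for nodes.

\begin{corollary}\label{corollary:universal}
Let $H$ be very ample and let $X-dH$ be nef for an integer
$d\geq 3$. If $X$ is nodal and not factorial, then it has at least
$(d-1)^2$ nodes. Equality holds only if $(W,H)=(\PP^4,\OOO(1))$ and
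$X$ is a hypersurface of degree $d$ containing a plane.
\end{corollary}

Theorem~\ref{theorem:main} comes from a numerical statement which
needs neither nodes nor a very ample divisor. For $p\in\Sing(X)$,
let $\mu_p$ and $\mu'_p$ be the Milnor numbers of the germ $(X,p)$
and of its general hyperplane section. Put
\[
\delta=\frac12\sum_{p\in\Sing(X)}(\mu_p+\mu'_p).
\]
If $X$ is nodal, this is the number of nodes. For a Weil divisor
$D$ on $X$, we put $D^2\cdot X=(D|_S)^2/k$, where $S$ is a general
member of $|\OOO_X(kX)|$ and $k\gg0$.

\begin{theorem}\label{theorem:numerical}
Suppose that $0<16\delta<X^4$, and put
$\sigma=\sqrt{1-16\delta/X^4}$. Then $\Cl(X)$ is spanned by the
surfaces $D$ with
\begin{equation}\label{equation:negative}
D^2\cdot X\leq-\frac{\sigma(1+\sigma)}{8\delta}\,(D\cdot X^2)^2 .
\end{equation}
\end{theorem}

We give two further consequences.

\begin{corollary}\label{corollary:isolated}
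Let $X\subset\PP^4$ be a hypersurface of degree $d$ with arbitrary
isolated singularities. If $0<16\delta<d^4$, then $\Cl(X)$ is
spanned by surfaces of degree less than
$8\delta/(\sigma(1+\sigma)d^2)$.
\end{corollary}

\begin{corollary}\label{corollary:Seshadri}
Suppose that $X$ is nodal and not factorial, and that the Seshadri
constant of $\OOO_X(X)$ at every node is at least $\varepsilon>0$.
Then $\delta\geq\varepsilon(\varepsilon-1)/2$. In particular, let
$H$ be ample and base-point-free on a smooth projective threefold.
A non-factorial double cover defined by a nodal surface in $|2rH|$
has at least $r(2r-1)$ nodes.
\end{corollary}

For double covers of $\PP^3$ the last bound is due to Cheltsov
\cite{Ch09}, and it is attained. In
Section~\ref{subsection:sharpness} we show that
(\ref{equation:negative}) is sharp, that there may be no surface
with $D^2\cdot X<0$ on a non-factorial $X$ with $16\delta=X^4$, and
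that the constant $2$ in Theorem~\ref{theorem:main} cannot be
lowered. We obtain no generators when $16\delta\geq X^4$.

The proof does not use the conditions imposed by the nodes. The
Hodge--Riemann relations on $W$ bound the norm of a non-Cartier
class by local terms at the singular points. If there are few such
points, the class violates a cubic inequality of
Khovanskii--Teissier type, and only a negative surface can account
for this. The statement of Theorem~\ref{theorem:numerical} is
modelled on Reider's theorem \cite{Re88}. Its hypothesis says that
a proper transform of $X$ has positive self-intersection, as in
Nori's theorem on nodal curves \cite{No83}.

\section{Preliminaries}
\label{section:preliminaries}

\subsection{A cubic inequality}

For a nef divisor $B$, the inequality below is one of the
Khovanskii--Teissier inequalities. We need it for divisors that may
not even be pseudoeffective. Similar numerical conditions appear in
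the study of the complex $2$-Hessian equation \cite{FZZ26}, and
related inequalities are proved analytically in \cite{Xi18}. The
first half of our argument is Mumford's proof of Ramanujam's
vanishing theorem (see \cite{Rd78}).

\begin{proposition}\label{proposition:cubic}
Let $A$ and $B$ be $\QQ$-divisors on a smooth projective threefold
$Y$, with $A$ ample. Suppose that $B\cdot A^2>0$, that
$B^2\cdot A>0$, and that $B\cdot A\cdot D\geq0$ for every prime
divisor $D$. Then
\[
B^3\leq\frac{(B^2\cdot A)^2}{B\cdot A^2}.
\]
\end{proposition}

\begin{proof}
By homogeneity we may assume that $B$ is integral and $A$ is very
ample. Write $(M,N)=M\cdot N\cdot A$. This form satisfies the Hodge
index theorem. Put $\beta=(B,B)$ and $\gamma=(B,A)$.

We first claim that $H^2(Y,K_Y+M)=0$ for $M=jB$, $j\geq1$.
Otherwise, Serre duality gives a non-split extension
\[
0\to\OOO_Y\to\EEE\to\OOO_Y(M)\to0 .
\]
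Since $(c_1(\EEE)^2-4c_2(\EEE))\cdot A=(M,M)>0$, Bogomolov's
inequality (\cite[Theorem~7.3.1]{HL10}) shows that $\EEE$ is not
slope semistable with respect to $A$. A saturated destabilizing
line bundle has positive slope, so it maps non-trivially to
$\OOO_Y(M)$. Thus it is $\OOO_Y(M-P)$ with $P$ effective, and
$P\neq0$ because the extension does not split. Comparing slopes and
computing $c_2(\EEE)$, we get
\[
(M-2P,A)>0,\qquad 0\leq(M,P)\leq(P,P).
\]
Hence $(M-2P,M-2P)\geq(M,M)>0$. So $M-2P$ and $M$ lie in the same
half of the positive cone, and $(M,M)>2(M,P)$. If $(M,P)=0$, the
Hodge index theorem gives $(P,P)<0$. If $(M,P)>0$, it gives
$(P,P)\leq(M,P)^2/(M,M)<(M,P)$. Both are impossible, which proves
the claim. By Riemann--Roch,
\begin{equation}\label{equation:lower}
h^0(Y,K_Y+jB)\geq\chi(Y,K_Y+jB)=\frac{j^3}{6}B^3+O(j^2).
\end{equation}

Next, fix a very general $S\in|A|$. We have
$h^0(Y,K_Y+jB)=\sum_{i\geq0}r_{ij}$, where $r_{ij}$ is the rank of
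the restriction of $H^0(Y,K_Y+jB-iA)$ to $S$. Suppose that
$r_{ij}>0$, and let $P$ be the moving part of $|K_Y+jB-iA|$. The
surface $S$ contains no base curve of any of these countably many
moving parts, so $P|_S$ is nef. Fix $c>0$ such that $cA|_S-K_S$ is
ample. Since $(P,A)=O(j)$, Kodaira vanishing gives
\[
r_{ij}\leq h^0(S,P+cA)=\chi(S,P+cA)\leq\tfrac12(P,P)+O(j),
\]
uniformly in $i$. Both $P$ and the fixed part are effective, so
\[
0\leq(P,B)\leq j\beta-i\gamma+(K_Y,B).
\]
In particular, only $O(j)$ indices $i$ occur. Using
$(P,P)\leq(P,B)^2/\beta$, we obtain
\[
h^0(Y,K_Y+jB)\leq\frac1{2\beta}\int_0^{j\beta/\gamma}
(j\beta-x\gamma)^2\,dx+O(j^2)=\frac{j^3\beta^2}{6\gamma}+O(j^2).
\]
Comparison with (\ref{equation:lower}) finishes the proof.
\end{proof}

\subsection{An embedded resolution}

From now on we assume that $X$ is singular, since otherwise there
is nothing to prove.

\begin{lemma}\label{lemma:resolution}
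There is a projective birational morphism
$\pi:\widetilde W\to W$, which is an isomorphism over
$W\setminus\Sing(X)$, with the following properties.
\begin{enumerate}
\item The fourfold $\widetilde W$ and the proper transform $Y$ of
$X$ are smooth.
\item For $F=(\pi^*X-Y)|_Y$, the divisor $-F$ is nef over $X$ and
$F^3=16\delta$.
\end{enumerate}
If $X$ is nodal, then $\pi$ is the blow-up of the nodes.
\end{lemma}

\begin{proof}
Let $f$ be an equation of $X$ at $p\in\Sing(X)$, and let
$f_i=\partial f/\partial x_i$ in local coordinates. Put
$J_p=(f_1,\ldots,f_4)$. The ideals $(f)+J_p^2$ define an ideal
sheaf $\mathfrak a$ whose zero set is $\Sing(X)$. At a node it is
$\mathfrak m_p^2$. Let $\widetilde W$ be the functorial resolution
of the normalized blow-up of $\mathfrak a$. Write
$\mathfrak a\OOO_{\widetilde W}=\OOO(-G)$, and let $Y$ be the
effective divisor $\pi^*X-G$.

Take a point $y\in Y$ over $p$. The function $f$ does not generate
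$\mathfrak a\OOO_{\widetilde W}$ at $y$, so some $g=f_if_j$ does,
and $u=f/g$ is a local equation of $Y$. The vector field
$\xi=f_j\,\partial/\partial x_i$ preserves $\mathfrak a$ and
$\mathfrak m_p$. Hence it lifts to the blow-up. Vector fields lift
to the normalization (\cite{Se66}) and to the functorial resolution
(\cite[Section~4]{GKK10}), so $\xi$ is regular at $y$. The function
$\xi(g)/g$ is regular at $y$ as well, and
\[
\xi(u)=1-u\,\xi(g)/g .
\]
Therefore $Y$ is smooth at $y$. If a component of $Y$ lay over $p$,
then at its general point $\mathfrak m_p\OOO_{\widetilde W}$ would
be $(u^k)$ with $k\geq1$. But $\xi$ does not preserve this ideal.
Thus $Y$ is the proper transform of $X$.

Over $p$ we have $\OOO_Y(-F)=J_p^2\OOO_Y$. So $-F$ is nef over $X$,
and $F^3=8\sum_p e(J_p\OOO_{X,p})$, where $e$ is the Samuel
multiplicity. Finally, $e(J_p\OOO_{X,p})=\mu_p+\mu'_p$ by
Teissier's formula (\cite[Chapter~II, 1.2]{Te73}).
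\end{proof}

\subsection{Intersection numbers of Weil divisors}

We denote by $L$ both the class of $\OOO_X(X)$ and its pull-back to
$Y$. Put $\lambda=L^3=X^4$. The normal bundle of $Y$ is $L-F$.

Since $W$ is smooth, there is an effective $\pi$-exceptional
divisor $Z_W$ such that $-Z_W$ is $\pi$-ample. Put $Z=Z_W|_Y$. Then
$L-tZ$ is ample for small $t>0$. Let $E_1,\ldots,E_k$ be the
exceptional prime divisors of $Y\to X$. They are contracted to
points, so $L$ is trivial on them. The matrix
$(-Z\cdot E_i\cdot E_j)$ is negative definite, as one sees on a
general member of a large multiple of $L-tZ$. Hence each
$v\in\Cl(X)\otimes\QQ$ has a unique lift
$\tilde v\in\Pic(Y)\otimes\QQ$ such that
\begin{equation}\label{equation:lift}
\tilde v\cdot Z\cdot E_i=0\quad\text{for all } i .
\end{equation}
The lift of a Cartier class is its pull-back. We put
$\la v,w\ra=\tilde v\cdot\tilde w\cdot L$. For a surface $D$ we
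have $\la D,D\ra=D^2\cdot X$ and $\la D,L\ra=D\cdot X^2$.

\begin{lemma}\label{lemma:definite}
If $\la v,L\ra=0$, then $\la v,v\ra\leq0$. If moreover
$\la v,v\ra=0$, then $\tilde v$ is numerically trivial and $v$ is
$\QQ$-Cartier.
\end{lemma}

\begin{proof}
The divisor $-Z$ is ample on $E_i$. By (\ref{equation:lift}) and
the Hodge index theorem, $\tilde v^2\cdot E_i\leq0$, so
$\tilde v^2\cdot Z\leq0$. Also $\tilde v\cdot(L-tZ)^2=0$. Hence
\[
\la v,v\ra\leq\tilde v^2\cdot(L-tZ)\leq0,
\]
and the last inequality is strict unless $\tilde v$ is numerically
trivial. In that case a multiple of $\tilde v$ is a flat line
bundle. It is trivial on a small punctured neighbourhood of each
singular point of $X$, because this neighbourhood is simply
connected. So the same multiple of $v$ is Cartier.
\end{proof}

Let $V\subset\Cl(X)\otimes\QQ$ be the orthogonal complement of
$\Pic(X)$. By Lemma~\ref{lemma:definite}, every class can be
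written as $D=P+w$ with $P\in\Pic(X)\otimes\QQ$ and $w\in V$, and
\[
q(D)=-\la w,w\ra
\]
is a positive definite quadratic form on the finite-dimensional
space $(\Cl(X)/\Pic(X))\otimes\QQ$. The Hodge index theorem for $P$
gives
\begin{equation}\label{equation:square}
\la D,D\ra\leq\la D,L\ra^2/\lambda-q(D).
\end{equation}

The next lemma is where the fourfold enters. Relations between the
self-intersection of a surface in a fourfold and the nodes of a
divisor containing it are well known (cf.\ \cite{GG07}).

\begin{lemma}\label{lemma:Hodge-Riemann}
For $v\in V$ we have $q(v)\leq-\tilde v^2\cdot F$.
\end{lemma}

\begin{proof}
We use the Hodge--Riemann relations in the following form. Let
$\alpha$ be a $\QQ$-cycle of codimension two on a smooth projective
fourfold and let $\omega$ be an ample $\QQ$-divisor. If
$\alpha\cdot\omega\cdot\beta=0$ for all divisors $\beta$, then
$\alpha^2\geq0$. Indeed, by the Lefschetz theorems
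$\alpha\omega=\omega^2\beta_0$ in cohomology for a $\QQ$-divisor
$\beta_0$, and the Hodge index theorem forces $\beta_0\equiv0$.
Thus $\alpha$ is primitive.

Let $\tilde\alpha$ be the push-forward of $\tilde v$ to
$\widetilde W$. Put $\alpha=\pi_*\tilde\alpha$ and
$\alpha'=\tilde\alpha-\pi^*\alpha$. The self-intersection formula
gives
\[
\alpha^2+\alpha'^2=\tilde\alpha^2=\tilde v^2\cdot(L-F)
=-q(v)-\tilde v^2\cdot F .
\]
It is enough to show that $\alpha^2\geq0$ and $\alpha'^2\geq0$. Fix
an ample divisor $A$ on $W$ such that $\omega=\pi^*A-Z_W$ is ample.

The class $\alpha'$ is represented by a cycle lying over
$\Sing(X)$. Hence its product with the pull-back of any divisor on
$W$ is zero. For a $\pi$-exceptional divisor $T$ we have
\[
\alpha'\cdot\omega\cdot T=\tilde\alpha\cdot\omega\cdot T
=-\tilde v\cdot Z\cdot T|_Y=0
\]
by (\ref{equation:lift}). Therefore $\alpha'^2\geq0$.

The divisor $X$ is nef on $W$ but need not be ample, so for
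$\alpha$ we take a limit. Let $N$ be the image of
$\Pic(W)\otimes\QQ$ in the space of numerical divisor classes of
$Y$, and fix a linear lifting of $N$ to $\Pic(W)\otimes\QQ$. The
form $\la\ ,\ \ra$ is non-degenerate on $N$ by
Lemma~\ref{lemma:definite}. So for small rational $t>0$ there is a
unique $\beta_t\in N$ with
\[
(\tilde v-\beta_t)\cdot(L+t\pi^*A|_Y)\cdot\beta=0
\quad\text{for all }\beta\in N .
\]
Since $X+tA$ is ample, we get $(\alpha-X\cdot\beta_t)^2\geq0$. As
$t\to0$ we have $\beta_t\to0$, because $v\in V$. Thus
$\alpha^2\geq0$.
\end{proof}

\subsection{Surfaces through nodes}

In this subsection $X$ is nodal. Over a node $p$ lies the quadric
$E_p\cong\PP^1\times\PP^1$. We have $F=2\sum E_p$, and we take
$Z=\sum E_p$. The proper transform of a surface $D$ cuts out on
$E_p$ a divisor of some bidegree $(a_p,b_p)$, where
$a_p,b_p\geq0$. Put $n_p(D)=|a_p-b_p|$.

\begin{corollary}\label{corollary:nodes}
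For every surface $D$ we have $q(D)\leq\sum_p n_p(D)^2$.
\end{corollary}

\begin{proof}
Write $D=P+w$ as above. By (\ref{equation:lift}), the restriction
of $\tilde w$ to $E_p$ has bidegree
$\pm\frac12(n_p(D),-n_p(D))$. So
$-\tilde w^2\cdot F=\sum n_p(D)^2$, and
Lemma~\ref{lemma:Hodge-Riemann} applies.
\end{proof}

The following is a variant of the classical count of apparent
double points.

\begin{lemma}\label{lemma:double-points}
Let $H$ be very ample on $W$, and let $D\subset X$ be a surface
with $H^2\cdot D=h$. Then
\[
\sum_p n_p(D)\big(n_p(D)-1\big)\leq(h-1)(h-2).
\]
\end{lemma}

\begin{proof}
Embed $W$ by $|H|$. A general linear projection $W\to\PP^4$ is
\'etale at the nodes, separates them, and maps $D$ birationally
onto a surface $\bar D$ of degree $h$. We identify the analytic
germs $X_p$ and $D_p$ at a node $p$ with their images in $\PP^4$.
Let $\phi$ be the projection to $\PP^3$ from a general point
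$o\in\PP^4$, and put
\[
U=\{(z,z')\in\bar D\times\bar D\ :\ z\neq z',\ \phi(z)=\phi(z')\}.
\]
This is the fibre over $o$ of the five-dimensional variety of
collinear triples $(z,z',o)$ with $z\neq z'$. Hence $U$ is a curve
or is empty. Dimension counts and generic smoothness give the
following.
\begin{itemize}
\item[(a)] For all but finitely many $(z,z')\in U$, the surface
$\bar D$ is smooth at $z$ and $z'$, and the two tangent planes span
$\PP^4$.
\item[(b)] Only finitely many smooth points of $\bar D$ have a
tangent plane through $o$.
\end{itemize}

Let $\Gamma$ be the closure of $U$, with its map
$\psi:\Gamma\to\PP^3$. A general hyperplane through $o$ cuts
$\bar D$ in an irreducible curve, which $\phi$ maps birationally
onto a plane curve of degree $h$. By the genus formula, at most
$(h-1)(h-2)$ ordered pairs of distinct points are identified. So
$\deg\psi^*\OOO(1)\leq(h-1)(h-2)$. Take $o=(0:0:0:0:1)$ and write
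$z=(x:w)$, $z'=(x:w')$. Then $w-w'$ is a section of $\psi^*\OOO(1)$
which vanishes on the diagonal and nowhere on $U$. Therefore
\begin{equation}\label{equation:Gamma}
\sum_p\mult_{(p,p)}\Gamma\leq(h-1)(h-2).
\end{equation}

Fix a node $p\in D$. The map $\phi$ has degree two on $X_p$. Its
covering involution $\iota$ acts on the tangent space as a
reflection, and so interchanges the rulings of $E_p$. The fixed
divisor $R$ is cut out by the polar of $o$. As $o$ varies, $R$
moves in a linear system whose only base point is $p$, and it cuts
a general conic on $E_p$. Since $\dim U\leq1$, the germs $D_p$ and
$\iota D_p$ have no common component. Write
$D_p\cap\iota D_p=C_0\cup C_1$, where $C_0=D_p\cap R$ and $C_1$ is
the union of the other branches.

The surfaces $D_p$ and $\iota D_p$ are smooth and transversal in
$X_p$ at general points of $C_1$ by (a). At a general point $z$ of
$C_0$, the surface $D_p$ is smooth and transversal to $R$ by
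Bertini's theorem. The eigenspaces of $\iota$ on $T_zX_p$ are
$T_zR$ and the direction of $o$. So by (b) the plane $T_zD_p$ is
not invariant, and $D_p$ is transversal to $\iota D_p$ at $z$ too.
Thus, as cycles,
\[
D_p\cdot\iota D_p=C_0+C_1,\qquad D_p\cdot R=C_0 .
\]

Suppose that two divisors on $X_p$ without common components have
proper transforms of bidegrees $(a,b)$ and $(a',b')$ on $E_p$.
Since $-E_p$ is ample on $E_p$, their intersection cycle has
multiplicity at least $ab'+a'b$ at $p$, with equality if the proper
transforms share no curve in $E_p$. Hence
\[
\mult_pC_1\geq(a_p^2+b_p^2)-(a_p+b_p)\geq n_p(D)\big(n_p(D)-1\big).
\]
The map $z\mapsto(z,\iota z)$ embeds $C_1$ into the germ of
$\Gamma$ at $(p,p)$, so the lemma follows from
(\ref{equation:Gamma}).
\end{proof}

\section{Proof of Theorem~\ref{theorem:numerical}}
\label{section:numerical}

In this section $X$ has arbitrary isolated singularities and
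$0<16\delta<\lambda$. Put
\[
\tau_0=\sqrt{\frac{1+\sigma}{1-\sigma}}>1 .
\]
Since $16\delta=\lambda(1-\sigma^2)$, we have
$\tau_0+1/\tau_0=2\sqrt{\lambda/(16\delta)}$.

Fix $v\in V$ with $q=q(v)>0$. For a surface $D$ put
$\rho(D)=|\la v,D\ra|/\la L,D\ra$.

\begin{lemma}\label{lemma:finite}
For every rational $m>\sqrt{q/\lambda}$, only finitely many
surfaces have $\rho(D)>m$.
\end{lemma}

\begin{proof}
Suppose that there is an infinite sequence of such surfaces. They
cut out curves without common components on a very general
$S\in|kL|$, where $kL$ is very ample on $X$. The classes $mL\pm v$
have positive square and positive degree on $S$, so they are
represented by effective $\QQ$-divisors. Each of our curves is
negative on one of these two divisors, and so shares a component
with it. This is impossible.
\end{proof}

Let $m_0$ be the larger of $\sqrt{q/\lambda}$ and $\sup_D\rho(D)$.
By Lemma~\ref{lemma:finite} it is finite, and it equals some
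$\rho(D)$ if $m_0>\sqrt{q/\lambda}$.

\begin{lemma}\label{lemma:cube}
Let $m>m_0$ and $s>0$ be rational, and let $B$ be either of the
classes $B_\pm=mL-sF\pm\tilde v$. Then
$B^3\leq(m^2\lambda-q)^2/(m\lambda)$.
\end{lemma}

\begin{proof}
Put $A_t=L-tZ$ for rational $t$, and fix $t_0$ such that $A_t$ is
ample for $0<t\leq t_0$. As $t\to0$ we have
\[
B\cdot A_t^2\to m\lambda>0,\qquad B^2\cdot A_t\to m^2\lambda-q>0 .
\]
By Proposition~\ref{proposition:cubic}, it suffices to show that
for all small $t$ the class $B\cdot A_t$ is non-negative on every
prime divisor of $Y$.

For an exceptional divisor, (\ref{equation:lift}) gives
$B\cdot A_t\cdot E_i=st\,F\cdot Z\cdot E_i$. This is non-negative
because $-F$ and $-Z$ are nef on $E_i$.

Let $D'$ be the proper transform of a surface $D$. Then
$B\cdot L\cdot D'\geq(m-m_0)\la L,D\ra$. The cycle $Z\cdot D'$ is
effective and contracted, so $Z^2\cdot D'\leq0$ and
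$A_{t_0}^2\cdot D'\leq\la L,D\ra$. Choose $c>0$ such that
$B+cA_{t_0}$ is ample. Then
$B\cdot A_{t_0}\cdot D'\geq-c\la L,D\ra$, and hence
\[
B\cdot A_t\cdot D'\geq
\Big(\big(1-\tfrac{t}{t_0}\big)(m-m_0)-\tfrac{t}{t_0}\,c\Big)\la L,D\ra .
\]
The coefficient does not depend on $D$ and is positive for small
$t$.
\end{proof}

\begin{lemma}\label{lemma:threshold}
There is a surface $D$ with $\rho(D)\geq\tau_0\sqrt{q/\lambda}$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lemma:resolution} and~\ref{lemma:Hodge-Riemann},
\begin{align*}
\tfrac12(B_+^3+B_-^3)&=(mL-sF)^3+3(mL-sF)\cdot\tilde v^2\\
&\geq m^3\lambda-16\delta s^3-3mq+3sq .
\end{align*}
Lemma~\ref{lemma:cube} then yields
\[
3sq-16\delta s^3\leq mq+\frac{q^2}{m\lambda}.
\]
Write $m_0=\tau\sqrt{q/\lambda}$ with $\tau\geq1$. Let $m\to m_0$
and $s\to\sqrt{q/(16\delta)}$, and divide by
$q^{3/2}/\sqrt\lambda$. We get
\[
\tau+\frac1\tau\geq2\sqrt{\frac{\lambda}{16\delta}}
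=\tau_0+\frac1{\tau_0}.
\]
So $\tau\geq\tau_0>1$, and $m_0=\rho(D)$ for some surface $D$.
\end{proof}

\begin{proposition}\label{proposition:span}
The group $\Cl(X)$ is spanned by the surfaces $D$ with
\begin{equation}\label{equation:large-norm}
q(D)\geq\frac{\tau_0^2}{\lambda}\la D,L\ra^2
=\frac{(1+\sigma)^2}{16\delta}\la D,L\ra^2 .
\end{equation}
\end{proposition}

\begin{proof}
If not, some $v\in V$ with $q(v)>0$ is orthogonal to all these
surfaces. Let $D$ be given by Lemma~\ref{lemma:threshold}. Then
$\la v,D\ra\neq0$. On the other hand, the Cauchy--Schwarz
inequality $\la v,D\ra^2\leq q(v)q(D)$ shows that $D$ satisfies
(\ref{equation:large-norm}), a contradiction.
\end{proof}

We have $(\tau_0^2-1)/\lambda=\sigma(1+\sigma)/(8\delta)$. Thus
(\ref{equation:square}) and (\ref{equation:large-norm}) imply
(\ref{equation:negative}), and Theorem~\ref{theorem:numerical} is
proved.

\section{Proof of Theorem~\ref{theorem:main} and the corollaries}
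\label{section:main}

\subsection{Nodal divisors}

We prove Theorem~\ref{theorem:main}. Since $X-dH$ is nef, we have
$\lambda\geq d^4$. Hence
$\sigma\geq\sigma_0$, where $\sigma_0=\sqrt{1-16\delta/d^4}>0$. Let
$D$ be a surface satisfying (\ref{equation:large-norm}). Put
$h=H^2\cdot D$ and $Q=\sum_pn_p(D)^2$. We have
$\la D,L\ra\geq d^2h$, so Corollary~\ref{corollary:nodes} gives
\begin{equation}\label{equation:Q}
Q\geq\frac{(1+\sigma_0)^2d^4}{16\delta}\,h^2
=\frac{1+\sigma_0}{1-\sigma_0}\,h^2 .
\end{equation}
There are $\delta$ nodes, so $\sum n_p(D)\leq\sqrt{\delta Q}$. By
Lemma~\ref{lemma:double-points},
\[
Q-\sqrt{\delta Q}<h^2\leq\frac{1-\sigma_0}{1+\sigma_0}\,Q .
\]
It follows that $\sqrt Q<(1+\sigma_0)\sqrt\delta/(2\sigma_0)$.
Using (\ref{equation:Q}) again, we obtain
\[
h\leq\frac{4\sqrt{\delta Q}}{(1+\sigma_0)d^2}
<\frac{2\delta}{\sigma_0d^2}=\frac{2\delta}{\sqrt{d^4-16\delta}} .
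\]
Theorem~\ref{theorem:main} now follows from
Proposition~\ref{proposition:span}.

\subsection{Divisors containing a plane}

We prove Corollary~\ref{corollary:universal}. Embed $W$ by $|H|$,
and suppose that $\delta\leq(d-1)^2$. For $x=d-1\geq2$ we have
\[
d^4-16x^2-x^4=2x(2x-1)(x-2)+1>0 .
\]
Thus $d^4-16\delta>\delta^2$, and by Theorem~\ref{theorem:main} the
threefold $X$ contains a plane $\Pi$.

Write $\OOO_\Pi(X)=\OOO_\Pi(d')$, where $d'\geq d$. The rank two
bundle $\GGG=N^*_{\Pi/W}(1)$ is globally generated, since $\Pi$ is
cut out by linear forms. The equation of $X$ defines a section of
$\GGG(d'-1)$ which vanishes exactly at the nodes on $\Pi$. Its
zeros are simple, because the Hessian at a node is non-degenerate.
Hence
\[
\delta\geq c_2(\GGG)+(d'-1)c_1(\GGG)+(d'-1)^2\geq(d-1)^2 .
\]

If $\delta=(d-1)^2$, then $d'=d$ and $c_1(\GGG)=0$, so $\GGG$ is
trivial. A line in $\Pi$ then has normal bundle $\OOO(1)^{\oplus3}$
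in $W$. Its deformations through a fixed point sweep out $W$. So
$W$ coincides with its embedded tangent space at that point, that
is, $(W,H)=(\PP^4,\OOO(1))$.

\subsection{Hypersurfaces with isolated singularities}

We prove Corollary~\ref{corollary:isolated}. Let $D$ be a surface
of degree $h$ satisfying (\ref{equation:negative}). Its general
hyperplane section $C$ is an irreducible curve on a smooth surface
of degree $d$ in $\PP^3$. By adjunction, $-C^2\leq(d-4)h+2<dh$.
Since $D^2\cdot X=dC^2$ and $D\cdot X^2=d^2h$, we get
\[
\frac{\sigma(1+\sigma)}{8\delta}\,d^4h^2<d^2h ,
\]
which is the required bound.

\subsection{Seshadri constants and double covers}

We prove Corollary~\ref{corollary:Seshadri}. The hypothesis means
that $L-\varepsilon E_p$ is nef for each node $p$. Taking its cube,
and intersecting its square with the proper transform of a surface
$D$, we get
\[
\lambda\geq2\varepsilon^3,\qquad
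\la D,L\ra\geq\varepsilon^2(a_p+b_p)\geq\varepsilon^2n_p(D).
\]
If $16\delta\geq\lambda$, then
$\delta\geq\varepsilon^3/8\geq\varepsilon(\varepsilon-1)/2$.

Suppose that $16\delta<\lambda$. Some surface $D$ satisfies
(\ref{equation:large-norm}), while
$q(D)\leq\delta\la D,L\ra^2/\varepsilon^4$ by
Corollary~\ref{corollary:nodes}. Therefore
$\varepsilon^2\leq\kappa$, where
\[
\kappa=\frac{4\delta}{1+\sigma}=\frac{\lambda(1-\sigma)}{4}.
\]
The function $x-2x^2/\lambda$ increases on $[0,\lambda/4]$ and
takes the value $2\delta$ at $\kappa$. So
$2\delta\geq\varepsilon^2-2\varepsilon^4/\lambda
\geq\varepsilon^2-\varepsilon$.

A double cover defined by a surface in $|2rH|$ is a divisor in the
total space of $\OOO(rH)$, and hence in its projective completion.
Its normal bundle is the pull-back of $2rH$. An ample
base-point-free divisor has Seshadri constant at least $1$ at every
point, so we can take $\varepsilon=2r$.

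\subsection{Sharpness}\label{subsection:sharpness}

Take Example~\ref{example:standard} with $d$ even, $b=d/2$ and
$1\leq a\leq d/2$. Then
\[
\delta=\frac{a(d-a)d^2}{4},\qquad\sigma=1-\frac{2a}{d}.
\]
The nodes are a complete intersection of four forms whose degrees
add up to $2d$. So they impose exactly $\delta-1$ conditions on
forms of degree $2d-5$, and $\Cl(X)$ has rank two by \cite{Cy01}.
The surfaces $D_i=\{f_1=g_i=0\}$, $i=1,2$, form a basis over $\QQ$.
They have degree $ad/2$, and $D_1+D_2\sim aH$. We compute
\[
\la D_1,D_2\ra=\frac{ad^3}{4},\qquad
\la D_i,D_i\ra=-\frac{ad^2(d-2a)}{4}
=-\frac{\sigma(1+\sigma)}{8\delta}\la D_i,L\ra^2 .
\]
Any other surface $D\sim_\QQ xD_1+yD_2$ has $\la D,D_i\ra\geq0$ for
$i=1,2$. This forces $x,y\geq0$, and hence $\la D,D\ra\geq0$.

For $a<d/2$, therefore, the only surfaces satisfying
(\ref{equation:negative}) are $D_1$ and $D_2$, and they satisfy it
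with equality. For $a=d/2$ we have $16\delta=X^4$, and $X$ is not
factorial but has no surface with $D^2\cdot X<0$.

Finally, if such a surface $D$ is not Cartier, then $|x-y|=n_p(D)$
is a positive integer, so $\deg D=(x+y)ad/2\geq ad/2$. The least
degree of a non-Cartier surface is thus $ad/2$. For $a<d/2$ the
bound of Theorem~\ref{theorem:main} equals
\[
\frac{ad}{2}\cdot\frac{d-a}{d-2a},
\]
and the ratio of the two tends to $1$ as $a/d\to0$.

\end{document}
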